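\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\epic}{\twoheadrightarrow}

\begin{document}

\title[Separating higher homotopy operations]
{A Short Proof of the Separation Theorem for Higher Homotopy Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

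\begin{abstract}
Blanc, Johnson, and Turner proved that a partial rectification of a
homotopy-commutative diagram in a model category extends by one stage if and only if
a total higher homotopy operation vanishes, and if and only if a sequence of separated
operations vanishes. We give a short proof, for pointed and unpointed diagrams at once.
Each of the three conditions says, by one use of the homotopy lifting property, that two
specific maps into a product of matching objects are homotopic.
\end{abstract}
\maketitle

\section*{Introduction}

Toda's brackets \cite{To} and Spanier's higher order operations \cite{Sp} measure the
failure of given homotopies to fit together. The related problem of making a
homotopy-commutative diagram commute strictly was studied by Dwyer, Kan, and Smith in
\cite{DKS}. Blanc and Markl \cite{BM} defined general higher homotopy operations as
obstructions to this problem, and the two approaches were compared in \cite{BJT1}.

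In \cite{BJT}, Blanc, Johnson, and Turner gave an inductive construction of such
operations in any model category. Their main result, \cite[Theorem 4.24]{BJT}, has a
pointed counterpart, \cite[Theorem 6.12]{BJT}. It states that the inductive step can be
carried out exactly when a \emph{total} operation vanishes, and exactly when a sequence
of \emph{separated} operations vanishes. The proof decomposes the matching objects into
grids of pullbacks, and moves homotopies through these grids by means of a ladder lemma
and an inductive Separation Lemma. The later treatments in \cite{BBS,Kh} concern linear
diagrams, and we know of no other proof of the general statement.

The purpose of this note is to prove both theorems directly (Theorem \ref{tmain}). The
data determine two maps $m\sigma$ and $\rho$ into a product $M$ of matching objects, and
the inductive step is possible exactly when $m\sigma\sim\rho$. The target of the
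\emph{last} separated operation fibers over $M$. Lifting a homotopy along this one
fibration gives a vanishing value of the last operation, and its projections are
vanishing values of all the earlier ones. The total operation needs no argument of its
own, since it is the case of a tower with one step. We also find what the vanishing of
any initial segment of the sequence means (Proposition \ref{plift}).

The definitions are those of \cite{BJT}, and several ingredients originate there. The
criterion $m\sigma\sim\rho$ is the usual Reedy argument (cf.\ \cite[Ch.\ 15]{Hi}), and is
implicit in \cite[Proposition 3.11 and Remark 3.13]{BJT}. One half of the proof of
\cite[Lemma 4.2]{BJT} lifts a homotopy across the grid, a square at a time. Our recursion
in \S\ref{stower} is that of \cite[Lemma 4.17]{BJT} with one family of factors made
constant. What is new is the direct comparison of each condition with the criterion. This
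removes the need for the decomposition of matching objects into pullbacks, their
fibrancy, the ladder and separation lemmas, and a second treatment for pointed diagrams.
No result of \cite{BJT} is assumed.

Section \ref{ctoda} shows the argument for an ordinary Toda bracket. In Section
\ref{cmatch} we set up the extension problem, and in Section \ref{cops} we define the
operations and determine when they vanish. Section \ref{csep} constructs the towers and
deduces the theorem. Section \ref{cred}, which is not needed for the theorem, checks that
our towers still give operations with values in loop spaces for fully reduced diagrams.
The standard facts about homotopy that we use are listed in Appendix \ref{aback}.

\section{The ordinary Toda bracket}\label{ctoda}

Consider maps $T\xrightarrow{h}Y_2\xrightarrow{g}Y_1\xrightarrow{f}Y_0$ of pointed
spaces, with $T$ cofibrant, $fg=\ast$, and $gh\sim\ast$. Suppose that $f$ is a fibration
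with fiber $M$, and that the map $m\colon Y_2\to M$ induced by $g$ is a fibration, too.
By homotopy lifting along $m$, we can deform $h$ so that $gh=\ast$ if and only if
$mh\sim\ast$.

Now pull back the path fibration $PY_1\to Y_1$ to a fibration $\pi\colon D\to M$, so that
$D\simeq\Omega Y_0$. The lifts of $mh$ along $\pi$ correspond to nullhomotopies of $gh$,
and they are the values of the Toda bracket for this choice of $f$ and $g$. By homotopy
lifting along $\pi$, some value is nullhomotopic if and only if $mh\sim\ast$. Thus the
bracket vanishes exactly when $h$ can be corrected. The general proof consists of the
same two steps.

\section{Matching objects and extensions}\label{cmatch}

Let $\cE$ be a model category. Let $\cJ$ be a small category in which each object $s$ has
a degree $|s|\in\mathbb{N}$ and is the source of finitely many morphisms, and in which
non-identity morphisms lower the degree. This includes the weak lattices of \cite{BJT}.

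In the \emph{pointed case}, $\cE$ has a zero object, and some of the non-identity
morphisms of $\cJ$ are designated as \emph{null}. Any composite with a null factor is
null, and all diagrams are required to send null morphisms to zero maps $\ast$. In the
\emph{unpointed case} no morphism is null. In either case we call a morphism \emph{live}
if it is neither null nor an identity.

\begin{defn}\label{dmatch}
Given a diagram $Y$ and an object $s$, let $\Pi(s):=\prod_{f\colon s\to v}Y(v)$, the
product over all live $f$. The \emph{matching object} $M(s)\hookrightarrow\Pi(s)$ is the
equalizer through which a map $(w_f)\colon W\to\Pi(s)$ factors exactly when
\begin{equation}\label{eqcone}
Y(h)\,w_f~=~w_{hf}
\end{equation}
for all live $f\colon s\to v$ and all non-identity $h$ out of $v$. Here $w_{hf}$ means
$\ast$ if $hf$ is null. The maps $Y(f)$ define $m_s\colon Y(s)\to M(s)$, and $Y$ is
\emph{Reedy fibrant} if every $m_s$ is a fibration. In the pointed case these are the
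reduced matching objects and the pointed Reedy fibrancy of \cite[\S 2.B]{BJT}.
\end{defn}

\begin{mysubsection}{The extension problem}\label{sproblem}
Fix an object $x$ and an integer $k$ with $2\le k<|x|$. Write $\partial\cJ^x_k$ for the
full subcategory on the objects of degree $\le k$ which receive a morphism from $x$, and
$\cJ^x_k$ for the full subcategory on these objects and $x$. We are given:
\begin{enumerate}
\item[(a)] a diagram $\tY\colon\cJ^x_k\to\ho\cE$;
\item[(b)] a Reedy fibrant diagram $Y_k\colon\partial\cJ^x_k\to\cE$;
\item[(c)] a diagram $Y^x_{k-1}\colon\cJ^x_{k-1}\to\cE$.
\end{enumerate}
The last two lift the restrictions of $\tY$ and agree where both are defined, so we denote
both by $Y$. As in \cite[\S 3]{BJT}, the objects $Y(v)$ are fibrant and $T:=Y(x)$ is
cofibrant. An \emph{extension} is a diagram $\cJ^x_k\to\cE$ which lifts $\tY$ and restricts
to $Y_k$ and $Y^x_{k-1}$.

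For maps out of $T$, the symbol $\sim$ denotes left homotopy (see \S\ref{shtpy}).
\end{mysubsection}

\begin{notn}\label{nobjects}
Let $g$ range over the live morphisms $x\to s$ with $|s|=k$, and $h$ over the live
morphisms $x\to t$ with $|t|<k$. Set
\[
A:=\prod_g Y(s),\qquad M:=\prod_g M(s),\qquad B:=\prod_g\Pi(s),\qquad C:=\prod_h Y(t).
\]
We then have maps
\[
A\xrightarrow{\ m\ }M\xrightarrow{\ z\ }B\xleftarrow{\ \Psi\ }C,
\qquad\text{and we let}\quad Q:=C\times_B M .
\]
Here $m:=\prod m_s$ is a fibration, and the inclusion $z$ is a monomorphism. The
$(g,f)$-component of $\Psi$ is the projection onto the factor indexed by $fg$, or $\ast$
if $fg$ is null. So far only $Y_k$ has been used.

Choose $\sigma\colon T\to A$ whose components $\sigma_g$ represent the classes $\tY(g)$,
and let $c\colon T\to C$ have components $Y(h)$. For each $g$, the components $Y(fg)$ of
$\Psi c$ satisfy \eqref{eqcone}, since $Y^x_{k-1}$ is a diagram. Hence $\Psi c=z\rho$ for
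a unique $\rho\colon T\to M$. Put $\eta:=(c,\rho)\colon T\to Q$.
\end{notn}

\begin{lemma}\label{lext}
We always have $zm\sigma\sim z\rho$. An extension exists if and only if $m\sigma\sim\rho$.
\end{lemma}

\begin{proof}
The $(g,f)$-components of $zm\sigma$ and $z\rho$ are $Y(f)\sigma_g$ and $Y(fg)$, and both
represent $\tY(fg)$. This gives the first claim, by \S\ref{shtpy}(b).

To define an extension we must choose a map $a_g\colon T\to Y(s)$ for each $g\colon x\to s$
with $|s|=k$, taking $a_g=\ast$ for null $g$. So we must choose $a\colon T\to A$. The result
lifts $\tY$ exactly when $a\sim\sigma$. It is a functor exactly when $Y(f)a_g=Y(fg)$ for all
non-identity $f$ out of $s$. Both sides are zero if $f$ or $g$ is null, and the remaining
equations say that $zma=z\rho$, that is, $ma=\rho$. Since $m$ is a fibration, Lemma
\ref{lhlp} shows that such an $a$ exists if and only if $m\sigma\sim\rho$.
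\end{proof}

\section{The higher operations}\label{cops}

The operations are associated to a factorization of $z$.

\begin{defn}\label{dstair}
A \emph{tower of height} $\ell\ge2$ is a factorization
\[
M=B_\ell\to B_{\ell-1}\epic\dotsb\epic B_1=B
\]
of $z$ in which all maps after the first are fibrations. We write
$\sigma_j,\rho_j\colon T\to B_j$ for the images of $m\sigma$ and $\rho$.

A \emph{staircase} on the tower is built as follows. Start with $D_0:=B_1$, the identity
$\pi_0\colon D_0\to B_1$, and the map $Q\to D_0$. For $1\le j<\ell$, factor $Q\to D_{j-1}$
as a map $Q\to E_j$ followed by a fibration $q_j$, and form the pullback
\begin{equation}\label{eqstep}
\vcenter{\xymatrix@C=35pt{
D_j \ar@{->>}[rr]^{\pi_j} \ar[d]_{r_j} && B_{j+1} \ar[d]\\
E_j \ar@{->>}[r]^{q_j} & D_{j-1} \ar@{->>}[r]^{\pi_{j-1}} & B_j.
}}
\end{equation}
The maps $Q\to E_j$ and $Q\to M\to B_{j+1}$ induce the next map $Q\to D_j$. Each $\pi_j$ is
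a fibration, by induction and base change. Precomposing the maps out of $Q$ with $\eta$
gives $e_j\colon T\to E_j$ and $d_j\colon T\to D_j$, with
\[
r_jd_j=e_j,\qquad q_je_j=d_{j-1},\qquad \pi_jd_j=\rho_{j+1}.
\]

Fix a factorization $C\xrightarrow{\iota}F^1\epic B$ of $\Psi$ with $\iota$ an acyclic
cofibration. The staircase is \emph{standard} if its first factorization is
$Q\to C\to F^1\epic B$, and $Q\to E_j$ is an acyclic cofibration for $j\ge2$.
\end{defn}

\begin{defn}\label{dops}
Set $\theta_0:=\sigma_1$. Suppose that $1\le j<\ell$ and that $\theta_{j-1}$ has been
chosen. A \emph{value following} $\theta_{j-1}$ is a map $\theta_j\colon T\to D_j$ with
\begin{equation}\label{eqvalue}
\pi_j\theta_j=\sigma_{j+1},\qquad q_jr_j\theta_j=\theta_{j-1},\qquad r_j\theta_j\sim e_j .
\end{equation}
The homotopy classes of these values form the \emph{separated operation of order} $j+1$.
It is \emph{defined} if it is non-empty, and it \emph{vanishes at} $\theta_j$ if
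$\theta_j\sim d_j$. We say that \emph{the first $j$ operations vanish} if there are values
$\theta_1,\dotsc,\theta_j$, each following the one before, with $\theta_i\sim d_i$ for
all $i$.

The \emph{total operation} is the single operation associated to the tower $M\to B$ of
height $2$, with its standard staircase. Its target is $F^2:=F^1\times_B M$.
\end{defn}

\begin{remark}\label{rdict}
These are the operations of \cite{BJT}. The total operation of
\cite[Definitions 3.16 and 6.8]{BJT} consists of the classes of maps $\theta\colon T\to F^2$
whose $F^1$-component is homotopic to $\iota c=e_1$ and lies over $zm\sigma$. It vanishes if it
contains the class of $T\xrightarrow{\eta}Q\to F^2$. The first equation of
\eqref{eqvalue} is then automatic, because $z$ is monic.

The grid of \cite[\S 4.1]{BJT} is determined by its right-hand column, which is a tower of
height $k$ preceded by $B_{k+1}:=A$, and by its diagonal, which is a staircase. Its entries
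are $F^{0,i}_{x,k}=B_i$ and $F^{j,i}_{x,k}=E_j\times_{B_j}B_i$, so $F^{j,j+1}_{x,k}=D_j$.
The maps $\kappa_j$ chosen inductively in \cite[Lemma 4.2]{BJT} are $\kappa_0=\sigma$ and
$\kappa_j=(r_j\theta_j,\sigma)$. In \cite[Definition 4.8]{BJT} one asks that
$r_j\theta_j\sim e_j$, and that $\theta_j$ and $\kappa_{j-1}$ have the same image in
$D_{j-1}\times_{B_j}B_{j+1}$. (Some subscripts printed there must be adjusted for the
composites to exist.) This is \eqref{eqvalue}. For $j=k-1$ only the images in $D_{j-1}$ are
compared, which is equivalent because $M\to B_{k-1}$ is monic.
\end{remark}

The following is the key step.

\begin{prop}\label{plift}
For any tower of height $\ell$, any staircase on it, and $1\le j<\ell$:
\begin{enumerate}
\item[(a)] There is a value following $\theta_{j-1}$ if and only if
$\theta_{j-1}\sim d_{j-1}$.
\item[(b)] The first $j$ operations vanish if and only if $\sigma_{j+1}\sim\rho_{j+1}$.
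\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\pi_{j-1}\theta_{j-1}=\sigma_j$ and \eqref{eqstep} is a pullback, the values
following $\theta_{j-1}$ are the pairs $(\lambda,\sigma_{j+1})$ with $\lambda\sim e_j$ and
$q_j\lambda=\theta_{j-1}$. Apply Lemma \ref{lhlp} to $q_j$.

(b) If a value $\theta_j$ is homotopic to $d_j$, then
$\sigma_{j+1}=\pi_j\theta_j\sim\pi_jd_j=\rho_{j+1}$.

Conversely, suppose $\sigma_{j+1}\sim\rho_{j+1}=\pi_jd_j$. Lemma \ref{lhlp}, applied to
$\pi_j$, gives $\theta_j\sim d_j$ with $\pi_j\theta_j=\sigma_{j+1}$. Project it down the
staircase, setting $\theta_{i-1}:=q_ir_i\theta_i$ for $i=j,\dotsc,1$. Commutativity of
\eqref{eqstep} gives $\pi_{i-1}\theta_{i-1}=\sigma_i$; in particular $\theta_0=\sigma_1$,
as required. Postcomposition preserves homotopy, so $r_i\theta_i\sim e_i$ and
$\theta_{i-1}\sim d_{i-1}$. Thus each $\theta_i$ satisfies \eqref{eqvalue} and is homotopic
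to $d_i$.
\end{proof}

\section{Separating the total operation}\label{csep}

Proposition \ref{plift} holds for every tower, so the choice of tower affects only the
targets of the operations and how the obstruction is shared among them. The following
choice uses nothing but $Y_k$.

\begin{mysubsection}{A tower of height $k$}\label{stower}
For each $s\in\partial\cJ^x_k$ of degree $n\ge2$ we construct a factorization
\[
M(s)=B_n(s)\to B_{n-1}(s)\epic\dotsb\epic B_1(s)=\Pi(s)
\]
of the inclusion. For $n=k$, the products $B_j:=\prod_gB_j(s)$ then form a tower of
height $k$.

For $n=2$ there is nothing to do. For $n>2$, use primes for the objects of \S\ref{nobjects}
associated to the pair $(s,n-1)$ in place of $(x,k)$. By induction this pair has a tower
$B'_\bullet$ of height $n-1$, and we choose a standard staircase on it. We have
$\Pi(s)=A'\times C'$. The components $a\colon M(s)\to A'$ and $b\colon M(s)\to C'$ of the
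inclusion satisfy $z'm'a=\Psi'b$ by \eqref{eqcone}, so we have a map
$(b,m'a)\colon M(s)\to Q'$. Set
\[
H_j:=D'_j\times_{B'_{j+1}}A',\qquad B_{j+1}(s):=H_j\times C'\qquad(0\le j\le n-2).
\]
Then $H_0=A'$. For $j\ge1$ we have $H_j=E'_j\times_{B'_j}A'$, so $q'_j$ induces a fibration
$H_j\to H_{j-1}$ by base change. Finally, $a$, $b$, and $M(s)\to Q'\to D'_j$ give compatible
maps $M(s)\to B_{j+1}(s)$.
\end{mysubsection}

\begin{remark}\label{rtheirs}
The same recursion works with $H_j\times G_j$ in place of $H_j\times C'$, for any
factorization $M(s)\to G_{n-2}\epic\dotsb\epic G_0=C'$ of $b$. The tower of
\cite[Lemma 4.17]{BJT} arises in this way. There $G_j:=C'\times_{B'}B'_{j+1}$ for
$j\le n-3$. These objects receive compatible maps from $Q'$, and the maps between them are
base changes of the fibrations in $B'_\bullet$. The map $M(s)\to Q'$ lands in the subobject
$N$ on which the $C'$-coordinates satisfy \eqref{eqcone}, and $G_{n-2}$ is obtained by
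factoring $N\to G_{n-3}$ as an acyclic cofibration followed by a fibration. (For $n=3$,
\cite[Example 4.11]{BJT} obtains $H_1$ by factoring $a$ instead.) Thus the next theorem
applies to the separation grids of \cite{BJT} as well.
\end{remark}

\begin{thm}\label{tmain}
In the situation of \S\ref{sproblem}, pointed or unpointed, there is a tower of height $k$.
Any such tower, with any staircase, gives a sequence of $k-1$ separated operations. The
first is always defined, and each later one is defined exactly when its predecessor
vanishes at the chosen value. The following are equivalent:
\begin{enumerate}
\item[(1)] An extension $\cJ^x_k\to\cE$ exists.
\item[(2)] The total operation vanishes.
\item[(3)] The $k-1$ separated operations vanish.
\end{enumerate}
\end{thm}

\begin{proof}
A tower was constructed in \S\ref{stower}. We have $\theta_0=zm\sigma\sim z\rho=d_0$ by
Lemma \ref{lext}, so Proposition \ref{plift}(a) gives the claims about being defined. Each
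of the three conditions is equivalent to $m\sigma\sim\rho$. For (1) this is Lemma
\ref{lext}. For (2) and (3) it is Proposition \ref{plift}(b) with $j=\ell-1$, applied to the
towers of height $\ell=2$ and $\ell=k$, respectively.
\end{proof}

\begin{remark}\label{rvalue}
The same argument separates each individual value of the total operation, as in
\cite[Lemma 4.2]{BJT}. Suppose $E_1=F^1$, as in a standard staircase. The maps
\[
E_i\times_{B_i}M~\to~D_{i-1}\times_{B_i}M=E_{i-1}\times_{B_{i-1}}M\qquad(2\le i<k)
\]
are base changes of the $q_i$, so they compose to a fibration $D_{k-1}\to F^2$ under $Q$ and
over $M$. Use it in place of $\pi_{k-1}$ in the proof of Proposition \ref{plift}(b). We find
that the total operation vanishes at $(\lambda,m\sigma)$ if and only if the separated
operations vanish at a sequence of values with $r_1\theta_1=\lambda$.
\end{remark}

\section{Fully reduced diagrams}\label{cred}

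In the pointed case, $\cJ$ is \emph{fully reduced} if every live morphism lowers the degree
by exactly one. Chain complexes, which give rise to long Toda brackets, are the basic
example. The next result is \cite[Lemma 8.3]{BJT} for our tower, and the proof follows the
same idea.

\begin{prop}\label{ploop}
Let $\cJ$ be fully reduced, and take a standard staircase on the tower of \S\ref{stower}.
Then for $0\le j<k$ we have $d_j=\ast$ and
\[
D_j~\simeq~\prod\Omega^jY(s_{k-j-1}),
\]
where the product is over all chains $x\to s_k\to\dotsb\to s_{k-j-1}$ of live morphisms
with $|s_i|=i$.
\end{prop}

\begin{proof}
Here $C=\ast$, so $Q=\ast$ because $z$ is monic. Thus $d_j=\ast$ and every $E_j$ is weakly
contractible. The same holds for the primed objects associated to any $s$ of degree at least
$2$, and \eqref{eqcone} says that $M(s)$ is the fiber of the fibration $m'\colon A'\to M'$.
In degree $1$ we have $M(s)=\Pi(s)$. It follows that all objects in the towers and staircases
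are fibrant, so their pullbacks along fibrations are homotopy pullbacks
(\S\ref{shtpy}(c)). In particular, for $j\ge1$ the object $D_j$ is the product over
$g\colon x\to s$ of the homotopy fibers of $B_{j+1}(s)\to B_j(s)$.

For $j\le k-2$ this map is $H_j\to H_{j-1}$, a base change of the fibration
$E'_j\to D'_{j-1}$. For $j=k-1$ it is $M(s)\to H_{k-2}$, the base change of
$\ast\to D'_{k-2}$ along the fibration $H_{k-2}\to D'_{k-2}$. (When $k=2$, read
$D'_0=B'=M'$ and $H_0=A'$.) In both cases its homotopy fiber is $\Omega D'_{j-1}$, so
$D_j\simeq\prod_g\Omega D'_{j-1}$. The formula holds for $D_0=B$ by definition, and follows
in general by induction on $j$.
\end{proof}

\appendix
\section{Background on homotopy}\label{aback}

\begin{mysubsection}{Standard facts}\label{shtpy}
Let $T$ be a cofibrant object of a model category $\cE$.
\begin{enumerate}
\item[(a)] Left homotopy of maps out of $T$ is an equivalence relation, preserved by
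postcomposition \cite[Proposition 1.2.5]{Ho}.
\item[(b)] For maps from $T$ to a fibrant object, left homotopy agrees with right homotopy
and with equality in $\ho\cE$, and can be realized on any given cylinder object
\cite[Corollary 1.2.6 and Theorem 1.2.10]{Ho}. Hence two maps from $T$ to a product of
fibrant objects are homotopic if and only if their components are.
\item[(c)] The pullback of a diagram $X\epic Z\leftarrow W$ of fibrant objects is a homotopy
pullback (dual to \cite[Proposition A.2.4.4]{Lu}). This is used only in Section \ref{cred}.
\end{enumerate}
\end{mysubsection}

\begin{lemma}[Homotopy lifting]\label{lhlp}
Let $T$ be cofibrant, let $p\colon X\to Z$ be a fibration, and let $u\colon T\to X$ and
$w\colon T\to Z$ be maps. There is a $u'\sim u$ with $pu'=w$ if and only if $w\sim pu$.
\end{lemma}

\begin{proof}
Necessity follows from \S\ref{shtpy}(a). Conversely, let $H\colon\operatorname{Cyl}(T)\to Z$
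satisfy $Hi_0=pu$ and $Hi_1=w$. Since $T$ is cofibrant, $i_0$ is an acyclic cofibration, so
$H$ lifts along $p$ to a map $\widehat H$ with $\widehat Hi_0=u$. Take $u':=\widehat Hi_1$.
\end{proof}

\end{document}
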